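# Singular moduli of levels 1, 2 and 3 via Jensen's formula and half-discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Roskam's factorization formulas for differences of singular values of the Weber functions $\gamma_2,\omega,\omega_1,\omega_2$. The Gross–Zagier formula for $j$ is not assumed; it is the case of level 1. The main step replaces Hilbert Eisenstein series and holomorphic projection by the integral of a step function.

## 1. Introduction

Let $d_1,d_2<0$ be coprime fundamental discriminants. Let $h_i$ be the class number and $w_i$ the number of roots of unity of $\mathbb Q(\sqrt{d_i})$. Put $D=d_1d_2$ and $H=4h_1h_2/(w_1w_2)$.

For a prime $p$ with $(\frac Dp)\neq-1$, let $\varepsilon(p)=(\frac{d_i}p)$ for any $i$ with $p\nmid d_i$. Extend $\varepsilon$ multiplicatively, with $\varepsilon(-1)=-1$. Put $F(m)=\prod_{a\mid m}(m/a)^{\varepsilon(a)}$ if $m$ is a product of such primes, and $F(m)=1$ for all other rational $m$. Divisors are always positive. Set
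$$P(k)=\prod_{x\in\mathbb Z,\ x^2<D}F\Big(\frac{D-x^2}{k}\Big).$$

Let $\gamma_2=E_4/\eta^8$ be the cube root of $j$ that is real on the imaginary axis. The functions
$$\omega_2(z)=2^{12}\frac{\eta(2z)^{24}}{\eta(z)^{24}},\qquad \omega_1(z)=\omega_2(-1/z)=\frac{\eta(z/2)^{24}}{\eta(z)^{24}},\qquad \omega(z)=\omega_1(z+1)$$
are the three roots of $(X+16)^3-jX$. For points $\alpha_i$ of discriminant $d_i$ in the upper half-plane $\mathbb H$, let $N(f)$ be the absolute value of the norm of $f(\alpha_1)-f(\alpha_2)$ from $\mathbb Q(f(\alpha_1),f(\alpha_2))$ to $\mathbb Q$.

**Theorem.**

1. *(Gross–Zagier [GZ].) $N(j)^{8/(w_1w_2)}=P(4)$.*
2. *(Roskam [R, Theorem 5].) If $d_1\equiv d_2\equiv1\pmod 8$ and $\alpha_i=(-1+\sqrt{d_i})/2$, then*
$$N(\omega_2)=P(16)^{1/2}=\prod_{0<x<\sqrt D}F\Big(\frac{D-x^2}{16}\Big),\qquad N(\omega)=N(\omega_1)=2^{12h_1h_2}P(8).$$
3. *(Roskam [R, Theorem 4].) Let $d_1\equiv d_2\equiv2\pmod 3$. Let $\alpha_i=(-3+\sqrt{d_i})/2$ for odd $d_i$ and $\alpha_i=\sqrt{d_i}/2$ for even $d_i$. Then*
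$$N(\gamma_2)^{8/(w_1w_2)}=3^{6H}P(36).$$

Parts 2 and 3 are the main theorems of [R]. That paper also has a short independent argument expressing $N(\sqrt{j-1728})$ through $N(j)$, which we do not repeat.

### Earlier proofs

Gross and Zagier proved part 1 analytically. They also gave an algebraic proof for prime discriminants, which Dorman [Do] extended. The formula for $\omega_2$ was conjectured by Yui and Zagier [YZ]. Three methods have been used in higher level.

- Roskam adapts the analytic proof. He uses Shimura reciprocity, the meromorphic continuation of the resolvent kernel, a counting theorem from [GKZ], the derivative of a Hilbert Eisenstein series at every cusp, and holomorphic projection.
- Yang and Yin [YY] treat $j$ and $\omega_2$ by Borcherds products and the big CM value formula of Bruinier, Kudla and Yang. Li and Yang [LY] extend this to roots of $\omega_2$.
- Tsai and Ye [TY] treat $\omega_2$ by arithmetic intersection theory, using special cycles, local Whittaker functions and Gross's canonical liftings. Love, Studnia and Vonk [LSV] compute related intersection numbers on integral models of non-split Cartan curves.

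### What is new

The theorem is known; the proof is new and uses none of the tools in that list. As in [GZ], we evaluate one series in two ways. There are four simplifications.

- The evaluation that required Hilbert modular forms is done by integrating a signed sum of half-discs (§6).
- The other evaluation needs Jensen's formula and a compactness lemma in place of spectral theory (§§4–5).
- The three levels are treated at once. Constants depending only on the level are not tracked, since one example determines them.
- The formula for $\omega$ follows algebraically from those for $j$ and $\omega_2$ (§7).

Counting pairs of forms with a quaternion algebra is an idea from [GKZ]. Sums over half-discs like ours occur in [Z] and [BKK]. Lemma 3 is a weak form of the classical hyperbolic lattice point theorem, proved by a limit argument in the spirit of [P].

Besides textbook facts on analysis, quadratic forms, and elliptic and modular functions, we use three classical results.

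**(CM)** The $j$-values of a fundamental discriminant $d<0$ are algebraic integers forming one Galois orbit over $\mathbb Q$. They lie in the Hilbert class field $\Omega_d$ of $\mathbb Q(\sqrt d)$, which is Galois over $\mathbb Q$ and unramified at primes not dividing $d$ [C].

**(Q)** A quaternion algebra over $\mathbb Q$ ramifies at an even number of places, and is $M_2(\mathbb Q)$ if it ramifies nowhere [S1].

**(K)** Kronecker's limit formula [Si]: for $z=x+iy\in\mathbb H$ and an absolute constant $c_0$,
$$\sum_{(m,n)\ne(0,0)}\frac{y^{1+s}}{|mz+n|^{2+2s}}=\pi\Big(\frac1s+c_0-\log\big(y|\eta(z)|^4\big)\Big)+O(s).$$

### Plan

Let $(M,f)$ be $(1,j)$, $(2,\omega_2)$ or $(3,\gamma_2)$, and assume the hypotheses of part $M$. Put $\kappa=6$ if $M=1$ and $\kappa=2$ otherwise.

Throughout, $0<s\le1$ and $o(1)$ refers to $s\to0$. **The symbols $C,C_1,C_2,C_3$ denote constants depending only on $M$.** Likewise, $C(s)$ denotes a function depending only on $M$ that is analytic and positive at $s=0$; it may change from one occurrence to the next. Error terms may depend on $d_1,d_2$.

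For integers $n>\sqrt D$ put
$$t_n=\frac n{\sqrt D},\qquad \rho(n)=\sum_{a\,\mid\,(n^2-D)/(4M^2)}\varepsilon(a),$$
with $\rho(n)=0$ if $4M^2\nmid n^2-D$. The divisor bound gives $\rho(n)=O(n^\delta)$ for every $\delta>0$. Define
$$\ell(t)=\frac12\log\frac{t+1}{t-1},\qquad Z(s)=\sum_{n>\sqrt D}\rho(n)\,\ell(t_n)\,t_n^{-s}.$$
Let $\Lambda(s)=D^{s/2}L(s,d_1)L(s,d_2)$, where $L(s,d)=\sum(\frac dn)n^{-s}$, and let $\lambda=\Lambda'(1)/\Lambda(1)$. We shall prove
$$Z(s)=\kappa H\Big(\frac1s+\lambda+C_1\Big)-\frac4{w_1w_2}\log N(f)+o(1)\tag{A}$$
and, for some number $\kappa'$,
$$Z(s)=\kappa'\Big(\frac1s+\lambda+C_2\Big)-\frac12\log P(4M^2)+o(1).\tag{B}$$

Both proofs use the following remark. Suppose that $k_s(t)\to\ell(t)$ for each $t>1$. Suppose also that $k_s(t)=\beta(s)t^{-1-s}+O(t^{-2})$ uniformly in $s$ and $t\ge2$, where $\beta$ is continuous on $[0,1]$ and $\beta(0)=1$. Since $\ell(t)=t^{-1}+O(t^{-3})$, dominated convergence gives
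$$\sum_n\rho(n)k_s(t_n)=\beta(s)Z(s)+o(1).\tag{1}$$

## 2. CM points and their conjugates

Write $\Gamma(1)=\mathrm{PSL}_2(\mathbb Z)$, with generators $Sz=-1/z$ and $Tz=z+1$. Let $(d,h,\alpha)$ be one of the triples $(d_i,h_i,\alpha_i)$. A point $\tau$ of discriminant $d$ is the root of a positive definite form $[a,b,c]$ of discriminant $d$. Call $\tau$ *normalized* if $M=1$, or $M=2$ and $a$ is odd, or $M=3$ and $3\mid b$. The point $\alpha$ is normalized.

For $M=2,3$, the forms of discriminant $d$ fall into three classes modulo $M$ and sign:
$$M=2:\ [1,1,0],\ [0,1,1],\ [0,1,0];\qquad M=3:\ [1,0,1],\ [1,1,-1],\ [1,-1,-1].$$
The normalized points are those of the first class. The group $\Gamma(1)$ permutes the classes transitively. Let $\Gamma$ be the stabilizer of the first class, and let $\Gamma=\Gamma(1)$ if $M=1$.

Each $\Gamma(1)$-orbit of discriminant $d$ then contains exactly one $\Gamma$-orbit of normalized points. Let $\mathcal C_d$ be a set of representatives of these $h$ orbits. The stabilizer in $\Gamma(1)$ of a normalized point lies in $\Gamma$.

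For $M=2$ we have $\Gamma=\Gamma_0(2)$. For $M=3$, $S$ fixes each class and $T$ permutes them cyclically. As $\gamma_2\circ S=\gamma_2$ and $\gamma_2\circ T=e^{-2\pi i/3}\gamma_2$, the group $\Gamma$ is the stabilizer of $\gamma_2$. In every case $f$ is $\Gamma$-invariant, and $j$ is a rational function of $f$ of degree $[\Gamma(1):\Gamma]$. So $f$ is injective on $\Gamma\backslash\mathbb H$, and $f(\cdot)-f(w)$ has divisor $\sum_{\gamma\in\Gamma}(\gamma w)$ on $\mathbb H$.

**Lemma 1.** *The set of conjugates of $f(\alpha)$ is $\mathcal A=f(\mathcal C_d)$, and $\mathcal A\subset\Omega_d$.*

*If $M=2$, the cubics $(X+16)^3-j(\tau)X$, for $\tau\in\mathcal C_d$, have $2h$ further roots. These form one Galois orbit $\mathcal B\subset\Omega_d$, which contains $\omega(\alpha)$ and $\omega_1(\alpha)$. Moreover $\prod_{x\in\mathcal A}|x|=1$ and $\prod_{x\in\mathcal B}|x|=2^{12h}$.*

*Proof.* Let $\tau$ be normalized. Let $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$, with Weierstrass data $\wp,g_2,g_3$ and endomorphism ring $\mathcal O=\mathbb Z[a\tau]$. We recover $f(\tau)$ from the isomorphism class of $E$ by a rule that commutes with every $\sigma\in\mathrm{Aut}(\mathbb C)$. Then $j(\tau)^\sigma=j(\tau')$ implies $f(\tau)^\sigma=f(\tau')$ for normalized $\tau'$, and the first assertion follows from (CM). For $M=1$ there is nothing to do.

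Let $M=3$. The endomorphism $\pm\sqrt d=\pm(2a\tau+b)$ has square $-1$ on $E[3]$, so it pairs off the four subgroups of order 3. As $3\mid b$, it pairs $\langle1/3\rangle$ with $\langle\tau/3\rangle$. Hence
$$Y=\wp(\tfrac13)\wp(\tfrac\tau3)+\wp(\tfrac{\tau+1}3)\wp(\tfrac{\tau-1}3)$$
is canonically attached to the Weierstrass model. For every $\tau\in\mathbb H$, these four values of $\wp$ are the roots of $X^4-\frac12g_2X^2-g_3X-\frac1{48}g_2^2$. Its cubic resolvent gives $(6Y+g_2)^3=-8(g_2^3-27g_3^2)$; compare [S2, §5.3]. Thus $-24g_2/(6Y+g_2)$ is a cube root of $j$. It is real on the imaginary axis, so it equals $\gamma_2$. This expression is unchanged by rescaling the model, as required.

Let $M=2$. Classically,
$$\omega_2(\tau)=\frac{16(e_2-e_3)^2}{(e_1-e_2)(e_1-e_3)},$$
where $e_1=\wp(\frac12)$ and $e_2,e_3$ are the other half-period values. The three roots of the cubic correspond in this way to the three points of order 2. Exactly one of these points generates the $\mathcal O$-module $E[2]\cong\mathcal O/2\cong\mathbb F_2\times\mathbb F_2$. It is $\frac12$, because $a$ is odd. This gives the required rule. The three points have different annihilators in $\mathcal O$, so an automorphism fixing $\sqrt d$ and $j(\tau)$ fixes all three roots. Thus they lie in $\Omega_d$.

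Since $\tau$ has trivial stabilizer, $\Gamma(1)\tau$ splits into three $\Gamma$-orbits. The roots are the three distinct values of $\omega_2$ on them. So $\mathcal B$ consists of the $2h$ values of $\omega_2$ at points of discriminant $d$ with $a$ even, and it is Galois stable. Its two members above $j(\alpha)$ are $\omega(\alpha)$ and $\omega_1(\alpha)$. These are complex conjugates because $e^{\pi i\alpha}$ is purely imaginary. By (CM), $\mathcal B$ is therefore a single orbit.

Finally, $\tau\mapsto-1/(2\tau)$ sends $[a,b,c]$ to $[2c,-b,a/2]$ and $\omega_2$ to $2^{12}/\omega_2$. So $x\mapsto2^{12}/x$ permutes $\mathcal B$, which gives the product over $\mathcal B$. The roots of each cubic have product $-2^{12}$, which gives the product over $\mathcal A$. ∎

The field $\Omega_{d_1}\cap\Omega_{d_2}$ is unramified at every prime, so it is $\mathbb Q$. The two Galois fields are thus linearly disjoint. Each norm in the theorem is therefore a product over all pairs of conjugates. In particular,
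$$N(f)=\prod_{\tau_1\in\mathcal C_{d_1},\ \tau_2\in\mathcal C_{d_2}}|f(\tau_1)-f(\tau_2)|.\tag{2}$$

## 3. Counting pairs of CM points

For $z=x+iy$ and $w=u+iv$ in $\mathbb H$, put
$$t(z,w)=\cosh\operatorname{dist}(z,w)=\frac{(x-u)^2+y^2+v^2}{2yv}.$$
If $\tau_i$ is the root of a positive form $Q_i=[a_i,b_i,c_i]$ of discriminant $d_i$, then $t(\tau_1,\tau_2)=t_n$ with $n=2a_1c_2+2a_2c_1-b_1b_2$. Here $n>\sqrt D$ and $n\equiv D\pmod2$.

**Lemma 2.** *(i) For every integer $n\equiv D\pmod 2$ we have $\varepsilon\big((n^2-D)/4\big)=1$.*

*(ii) For $n>\sqrt D$ there are exactly $\rho(n)$ $\Gamma$-orbits of pairs $(\tau_1,\tau_2)$ of normalized points of discriminants $d_1,d_2$ with $t(\tau_1,\tau_2)=t_n$.*

*Proof.* In both parts we may assume $n\equiv D\pmod2$. Put $m=(n^2-D)/(4M^2)$, which is nonzero. Let $B$ be the $\mathbb Q$-algebra with generators $X_1,X_2$ and relations
$$X_i^2=d_i,\qquad X_1X_2+X_2X_1=-2n.$$
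With $\theta_i=(d_i+X_i)/2$ and $J=(X_2+nX_1/d_1)/(2M)$, we find
$$JX_1=-X_1J,\quad J^2=-\frac m{d_1},\quad \theta_2=MJ+\frac{d_2+n}2-\frac n{d_1}\theta_1,\quad [\theta_1,\theta_2]=MX_1J.\tag{3}$$
So $B$ is the quaternion algebra $(d_1,-m/d_1)$. It ramifies at infinity exactly when $m<0$.

When working at a prime $p$, we assume by symmetry that $p\nmid d_1$, and we put $e=\operatorname{ord}_pm$. Then $B$ ramifies at $p$ exactly when $(\frac{d_1}p)=-1$ and $e$ is odd. Every prime dividing $(n^2-D)/4$ has $(\frac Dp)\ne-1$. Hence (Q) gives (i).

For (ii), we must count $\mathrm{SL}_2(\mathbb Z)$-orbits of pairs of positive forms with invariant $n$ and $Q_1\equiv\pm Q_2\pmod M$. Such a pair makes $\mathbb Q^2$ a $B$-module through
$$X_i\mapsto\begin{pmatrix}b_i&2c_i\\-2a_i&-b_i\end{pmatrix}.$$
The form $Q_i$ is integral exactly when $\theta_i$ preserves $\mathbb Z^2$. The entries of $[\theta_1,\theta_2]$ are, up to sign, the $2\times2$ minors of the matrix with rows $(a_i,b_i,c_i)$. So the congruence says that $[\theta_1,\theta_2]/M$ preserves $\mathbb Z^2$.

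Call a lattice in a two-dimensional $B$-module *good* if $\theta_1$, $\theta_2$ and $[\theta_1,\theta_2]/M$ preserve it. A basis of a good lattice gives back two definite forms, of the same sign because $n>0$. Reversing the orientation of the basis changes that sign. So we are counting good lattices up to isomorphism.

If $B$ is a division algebra, there are none. In that case $B$ ramifies at some prime, so $\rho(n)=0$ too. Otherwise $B=M_2(\mathbb Q)$, and we count good lattices in $\mathbb Q^2$ modulo $\mathbb Q^\times$. Their number is the product over $p$ of the numbers of good lattices in $\mathbb Q_p^2$ modulo $\mathbb Q_p^\times$. By (3), a local lattice is good exactly when $\theta_1$ and $J$ preserve it.

- Suppose $(\frac{d_1}p)=1$. Then $\mathbb Z_p[\theta_1]\cong\mathbb Z_p\times\mathbb Z_p$, and $J$ interchanges the two eigenlines. Fix an eigenvector $\mathbf x$. The $\theta_1$-stable lattices modulo scalars are $\mathbb Z_p\mathbf x\oplus p^{-k}\mathbb Z_pJ\mathbf x$ for $k\in\mathbb Z$. Such a lattice is good exactly when $0\le k\le e$.
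- Suppose $(\frac{d_1}p)=-1$. Then $\mathbb Q_p^2$ is a line over the unramified field $\mathbb Q_p(\theta_1)$, and there is one $\theta_1$-stable lattice modulo scalars. The map $J$ has the form $x\mapsto u\bar x$ with $u\bar u=-m/d_1$. So $e$ is even, and the lattice is good exactly when $e\ge0$.

In both cases the local count is $\sum_{k=0}^e(\frac{d_1}p)^k$. The product of these numbers is $\rho(n)$. ∎

## 4. An averaging lemma

Let $d\mu=dx\,dy/y^2$, and define
$$A_sg(z)=\frac s{2\pi}\int_{\mathbb H}g(w)\,t(z,w)^{-1-s}\,d\mu(w).$$
In polar coordinates about $z$ we have $d\mu=dt\,d\theta$, so $A_s1=1$. Since $\log\cosh$ is 1-Lipschitz,
$$t(z,w)^{-1-s}\le e^{2\operatorname{dist}(z,z')}\,t(z',w)^{-1-s}.\tag{4}$$

**Lemma 3.** *Let $G\subset\Gamma(1)$ have finite index, and let $g\in L^1(G\backslash\mathbb H)$. For each $z$, the integral $A_sg(z)$ converges absolutely. As $s\to0$ it tends to the mean of $g$ over $G\backslash\mathbb H$.*

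*Proof.* On $G\backslash\mathbb H$ the operator $A_s$ has kernel
$$K_s(z,w)=\frac s{2\pi}\sum_{\gamma\in G}t(z,\gamma w)^{-1-s}.$$
This kernel is symmetric and has integral 1 in each variable. Fix $z$. Integrate $e^{-2\operatorname{dist}(z,z')}K_s(z,w)\le K_s(z',w)$ over $z'$ in a fundamental domain. This shows that $K_s(z,w)$ is bounded uniformly in $s$ and $w$. By (4) and symmetry, the functions $K_s(z,\cdot)$ are then equicontinuous.

On functions of $t$, the hyperbolic Laplacian is $\Delta=\partial_t(t^2-1)\partial_t$. Hence
$$\Delta t^{-1-s}=s(s+1)t^{-1-s}-(s+1)(s+2)t^{-3-s}.$$
It follows that $|\Delta_wK_s|\le2sK_s+6sK_1=O(s)$, with $\Delta_w$ taken in the sense of distributions.

Any locally uniform limit of $K_s(z,\cdot)$ along a sequence $s\to0$ is therefore harmonic, by Weyl's lemma. It is bounded and $G$-invariant, so it extends to the compact modular curve and is constant. Its integral is 1 by dominated convergence. By Arzelà–Ascoli, $K_s(z,\cdot)$ thus converges boundedly to $1/\mu(G\backslash\mathbb H)$. Dominated convergence finishes the proof. ∎

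## 5. Proof of (A): Jensen's formula

Put $\phi(z)=\kappa\log(y|\eta(z)|^4)$, with the extra term $-\frac13\log|\omega_2(z)|$ if $M=2$. The function
$$g(z,w)=\log|f(z)-f(w)|+\phi(z)+\phi(w)$$
is symmetric and $\Gamma$-invariant in each variable.

For fixed $w$ it is $O(\log y)$ at each cusp. To see this, put $q=e^{2\pi iz}$ and use $\eta\sim q^{1/24}$. For $M=1,3$ there is one cusp, where $f\sim q^{-1/M}$. For $M=2$ there are two, where $\omega_2\sim2^{12}q$ and $\omega_2\circ S\sim q^{-1/2}$. In each case the terms linear in $y$ cancel. Hence $g(\cdot,w)\in L^1(\Gamma\backslash\mathbb H)$. Call its mean $\bar g(w)$.

Fix $z\notin\Gamma w$ and use the disc coordinate $\xi=(z'-z)/(z'-\bar z)$. On the circle $t(z,z')=r$ we have
$$\log|\xi|=-\ell(r),\qquad \operatorname{Im}z'=\frac{2y}{(r+1)|1-\xi|^2}.$$
By Jensen's formula, the mean of $g(\cdot,w)$ on this circle is
$$g(z,w)+\sum_{\gamma\in\Gamma,\ t(z,\gamma w)<r}\big(\ell(t(z,\gamma w))-\ell(r)\big)-\kappa\log\frac{r+1}2.$$
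We integrate this against $sr^{-1-s}dr$ over $r>1$. Integration by parts gives
$$k_s(t):=\int_t^\infty(\ell(t)-\ell(r))\,sr^{-1-s}dr=\int_t^\infty\frac{r^{-s}\,dr}{r^2-1},$$
$$\int_1^\infty\log\frac{r+1}2\;sr^{-1-s}dr=\int_1^\infty\frac{r^{-s}\,dr}{r+1}=\frac1s-\log2+o(1).$$
By Lemma 3, the integrated mean tends to $\bar g(w)$. Thus
$$g(z,w)+\sum_{\gamma\in\Gamma}k_s(t(z,\gamma w))-\frac\kappa s\ \longrightarrow\ \bar g(w)-\kappa\log2.\tag{5}$$
The left side is symmetric in $z$ and $w$, and the right side does not depend on $z$. So the right side is a constant $C$.

Sum (5) over $\mathcal C_{d_1}\times\mathcal C_{d_2}$ with weight $4/(w_1w_2)$. The stabilizer of $\tau_i$ has order $w_i/2$, and only the identity fixes two distinct points of $\mathbb H$. So each orbit of pairs occurs $w_1w_2/4$ times among the $(\tau_1,\gamma\tau_2)$. Lemma 2 and (2) give
$$\sum_n\rho(n)k_s(t_n)=H\Big(\frac\kappa s+C-\phi_1-\phi_2\Big)-\frac4{w_1w_2}\log N(f)+o(1),\tag{6}$$
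where $\phi_i$ is the mean of $\phi$ on $\mathcal C_{d_i}$. When $M=2$, the extra term in $\phi$ contributes nothing to $\phi_i$, by Lemma 1.

The left side of (K), summed over $\mathcal C_{d_i}$, equals $w_i(|d_i|/4)^{(1+s)/2}\zeta(1+s)L(1+s,d_i)$. Comparing the ratio of constant term to residue on the two sides gives
$$-\frac{\phi_i}\kappa=\frac12\log|d_i|+\frac{L'}L(1,d_i)+\text{an absolute constant}.$$
Hence $-\phi_1-\phi_2-\kappa\lambda$ depends only on $M$. Finally, (1) applies to $k_s$ with $\beta(s)=1/(1+s)$. Multiplying (6) by $1+s$ proves (A). ∎

## 6. Proof of (B): half-discs

### An invariant step function

Let $\mathcal Q$ be the set of forms $Q=[Ma,b,Mc]$ of discriminant $D$ with $a,b,c\in\mathbb Z$. Thus $ac=(b^2-D)/(4M^2)\ne0$. The set $\mathcal Q$ is stable under the group $G$ generated by $S$ and the principal congruence subgroup $\Gamma(M)$.

By Lemma 2(i), $\varepsilon$ takes the same value on the first and last coefficients of any integral form of discriminant $D$. This value is therefore invariant under $S$ and $T$. So $\chi(Q)=\varepsilon(a)=\varepsilon(c)$ is $G$-invariant on $\mathcal Q$, and $\chi(-Q)=-\chi(Q)$.

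Put
$$U_Q=\{z\in\mathbb H:\ Ma|z|^2+bx+Mc<0\},$$
so that $U_{Q\circ\gamma}=\gamma^{-1}U_Q$. For $a>0$ this is the half-disc with centre $-b/(2Ma)$ and radius $\sqrt D/(2Ma)$, and $U_{-Q}$ is its exterior. We ignore the boundary semicircles, which form a null set. Define the locally finite sum
$$W=\sum_{Q\in\mathcal Q,\ a>0}\chi(Q)\,\mathbf 1_{U_Q}.$$

**Lemma 4.** *The function $W$ is $G$-invariant and bounded, and it vanishes for $y>\sqrt D$.*

*Proof.* Since $\chi$ is odd,
$$W(z)-W(z')=\frac12\sum_{Q\in\mathcal Q}\chi(Q)\big(\mathbf 1_{U_Q}(z)-\mathbf 1_{U_Q}(z')\big).$$
This finite sum is unchanged when $\gamma\in G$ is applied to both points. So $W\circ\gamma-W$ is a constant $\delta(\gamma)$, and $\delta:G\to\mathbb Z$ is a homomorphism.

Clearly $W=0$ for $y>\sqrt D$. No semicircle of discriminant $D$ meets that region, and hence none meets any of its $\Gamma(1)$-translates. So $W$ is constant on a horodisc at every cusp, and $\delta$ vanishes on parabolic elements.

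For $M\le3$, parabolic elements generate $\Gamma(M)$. Indeed, it is the normal closure of $T^M$, since $\langle S,T\mid S^2,(ST)^3,T^M\rangle$ has order $1,6,12$ respectively. Also $\delta(S)=0$, since $S^2=1$. Thus $\delta=0$. Being invariant, locally bounded and constant near each cusp, $W$ is bounded. ∎

We now compute $I(s)=\int_{\mathbb H}W\,d\nu_s$ in two ways. Here, with $z=re^{i\theta}$,
$$d\nu_s=s\Big(\frac y{|z|}\Big)^{1+s}d\mu=\frac{s\,y^{s-1}\,dx\,dy}{|z|^{1+s}}=s(\sin\theta)^{s-1}d\theta\,\frac{dr}r.$$
As $s\to0$, the measure $s(\sin\theta)^{s-1}d\theta$ on $[0,\pi]$ tends weakly to the sum of the unit masses at $0$ and $\pi$. Also, for a half-disc $U$ of radius $r$ centred on the real line,
$$\iint_Us\,y^{s-1}dx\,dy=2\beta(s)r^{1+s},\qquad \beta(s)=\int_0^1(1-x^2)^{s/2}dx.\tag{7}$$

### First computation: one half-disc at a time

*Forms with $a>0>c$.* There are finitely many. They have $b^2<D$ and $a|c|=m$, where $m=(D-b^2)/(4M^2)$. Since $\varepsilon(|c|)=-\varepsilon(a)$, interchanging $a$ and $|c|$ shows that for each $b$,
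$$\sum_{a|c|=m}\varepsilon(a)=0,\qquad \sum_{a|c|=m}\varepsilon(a)\log\frac{|c|}a=2\log F(m).\tag{8}$$
By the first identity we may replace $\mathbf 1_{U_Q}$ by $\mathbf 1_{U_Q}-\mathbf 1_{\{|z|<1\}}$ for all these forms without changing $W$.

Now $U_Q=\{r<r_Q(\theta)\}$, where $r_Q(\theta)$ is the positive root of $Mar^2+br\cos\theta+Mc$. So the modified term has integral
$$\int_0^\pi\log r_Q(\theta)\;s(\sin\theta)^{s-1}d\theta\ \longrightarrow\ \log\big(r_Q(0)r_Q(\pi)\big)=\log\frac{|c|}a.$$
By (8), these forms contribute $2\log P(4M^2)+o(1)$.

*Forms with $a,c>0$.* These have $b=\pm n$ with $n>\sqrt D$. For each sign, the weights $\chi(Q)$ add up to $\rho(n)$. The measure $\nu_s$ is invariant under dilations and under $z\mapsto-\bar z$. So $\nu_s(U_Q)=2k_s^*(t_n)$, where $2k_s^*(t)$ is the measure of the half-disc with centre 1 and radius $1/t$.

By the weak convergence above,
$$2k_s^*(t)\longrightarrow\int_{1-1/t}^{1+1/t}\frac{dr}r=2\ell(t).$$
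For $t\ge2$ we have $|z|^{-1-s}=1+O(1/t)$ on that half-disc, so (7) gives $k_s^*(t)=\beta(s)t^{-1-s}+O(t^{-2})$. With the divisor bound, this justifies termwise integration and shows that $I(s)$ converges absolutely. Applying (1), we obtain
$$I(s)=2\log P(4M^2)+4\beta(s)Z(s)+o(1).\tag{9}$$

### Second computation: using invariance

For $w=u+iv$ we have $t(iy,w)=\frac{|w|}v\cosh\log\frac y{|w|}$. Hence
$$\int_0^\infty t(iy,w)^{-1-s}\frac{dy}y=C(s)\Big(\frac v{|w|}\Big)^{1+s}.$$
Thus $I(s)=C(s)\int_0^\infty A_sW(iy)\,dy/y$, by Fubini's theorem. Since $A_sW$ is $S$-invariant, the ranges $y<1$ and $y>1$ contribute equally. So
$$I(s)=C(s)\int_1^\infty A_sW(iy)\,\frac{dy}y.$$

For $0\le x\le M$, the difference $A_sW(x+iy)-A_sW(iy)$ tends to 0 by Lemma 3. By (4), its absolute value is at most $(e^{2M/y}-1)\sup|W|$, which is $O(1/y)$ for $y\ge1$. By dominated convergence we may therefore replace $A_sW(iy)$ by the average of $A_sW(x+iy)$ over $0\le x\le M$, with total error $o(1)$.

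Put $W_0(v)=\frac1M\int_0^MW(u+iv)\,du$. Since $W$ has period $M$, that average equals
$$\frac s{2\pi}\int_0^\infty W_0(v)\int_{\mathbb R}\Big(\frac{2yv}{u^2+y^2+v^2}\Big)^{1+s}du\,\frac{dv}{v^2}
=C(s)\,sy^{-s}\int_0^{\sqrt D}W_0(v)\,v^{s-1}\Big(1+\frac{v^2}{y^2}\Big)^{-\frac12-s}dv.$$
The last factor is $1+O(v^2/y^2)$, and $\int_1^\infty sy^{-s}\,dy/y=1$. The error term contributes $O(s)$ after integration. Therefore
$$I(s)=C(s)\int_0^\infty W_0(v)\,v^{s-1}dv+o(1).\tag{10}$$

Translation by $M$ changes $b$ by $2M^2a$. So, modulo this translation, there are $R(M^2a)$ forms in $\mathcal Q$ with a given $a>0$, where
$$R(k)=\#\{b\bmod 2k:\ b^2\equiv D\bmod 4k\}.$$
Unfolding and using (7), we get
$$\int_0^\infty W_0(v)\,v^{s-1}dv=\frac{2\beta(s)}{Ms}\Big(\frac{\sqrt D}{2M}\Big)^{1+s}\sum_{a\ge1}\frac{\varepsilon(a)R(M^2a)}{a^{1+s}},\tag{11}$$
where terms with $R(M^2a)=0$ are omitted.

The function $R$ is multiplicative. For $k\ge1$ and $p\nmid D$ we have $R(p^k)=1+(\frac Dp)$. For $p\mid D$ we have $R(p)=1$ and $R(p^k)=0$ for $k\ge2$, because $D$ is fundamental. In particular the series converges absolutely, which justifies the unfolding.

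Put $X=p^{-1-s}$. The Euler factor at $p\ne M$ is
$$\frac{1+\varepsilon(p)X}{1-\varepsilon(p)X},\qquad 1+\varepsilon(p)X,\qquad\text{or}\qquad1,$$
according as $(\frac Dp)=1$, $0$ or $-1$. In all three cases it equals
$$\frac{1-X^2}{\big(1-(\frac{d_1}p)X\big)\big(1-(\frac{d_2}p)X\big)}.$$
At $p=M$ the factor is $2/(1-\varepsilon(M)X)$, which is the same expression times $2/(1+\varepsilon(M)X)$. This correction depends only on $M$, since $\varepsilon(M)=1$ for $M=2$ and $\varepsilon(M)=-1$ for $M=3$.

The series in (11) is therefore $C(s)L(1+s,d_1)L(1+s,d_2)$, and (10) becomes
$$I(s)=C(s)\frac{\Lambda(1+s)}s+o(1).$$
Comparing with (9) and dividing by $4\beta(s)$ gives
$$Z(s)=C(s)\frac{\Lambda(1+s)}s-\frac12\log P(4M^2)+o(1).$$
This is (B), with $\kappa'=C(0)\Lambda(1)$ and $C_2=C'(0)/C(0)$. ∎

## 7. End of the proof

The poles in (A) and (B) agree, so $\kappa'=\kappa H$. Then $\lambda$ cancels from the constant terms, and
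$$N(f)^{8/(w_1w_2)}=C_3^{\,H}\,P(4M^2),$$
where $C_3>0$ depends only on $M$. One pair of discriminants for each $M$ determines it.

**$M=1$.** Take $(d_1,d_2)=(-3,-4)$. The $j$-values are $0$ and $1728$, so the left side is $1728^{1/3}=12$. Also $P(4)=F(3)F(2)^2=12$. Hence $C_3=1$.

**$M=3$.** Take $(-4,-7)$, so that $H=\frac12$. The $j$-values are $12^3$ and $-15^3$. The values of $\gamma_2$ are rational by Lemma 1, so they are $12$ and $-15$. The left side is $27$, and $P(36)=1$ because $D=28<36$. Hence $C_3=3^6$.

**$M=2$.** Take $(-7,-15)$. By Lemma 1 and the monic cubic, the numbers $u_i=-\omega_2(\alpha_i)$ are algebraic units of degrees 1 and 2. The product $\omega_2=2^{12}q\prod_{n\ge1}(1+q^n)^{24}$, at $q=-e^{-\pi\sqrt{|d_i|}}$, shows that $u_1>0$ and $46.9<1/u_2<47$. So $u_1=1$. The trace $u_2\pm1/u_2$ is an integer, which forces the plus sign and the value 47. Thus $u_2$ has minimal polynomial $X^2-47X+1$, and $N(\omega_2)=|1-47+1|=45$. Also $P(16)=F(6)^2F(5)^2=9^2\cdot5^2=45^2$. Hence $C_3=1$.

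This proves the formulas for $j$, $\gamma_2$ and $\omega_2$.

**The functions $\omega$ and $\omega_1$.** Let $M=2$, and let $\mathcal A_i,\mathcal B_i$ be the sets of Lemma 1 for $d_i$. Write $\langle\mathcal X,\mathcal Y\rangle=\prod_{x\in\mathcal X,\,y\in\mathcal Y}|x-y|$. Then $N(\omega_2)=\langle\mathcal A_1,\mathcal A_2\rangle$ and $N(\omega)=N(\omega_1)=\langle\mathcal B_1,\mathcal B_2\rangle$.

If $x$ is a root of the cubic for $j(\tau_1)$ and $y$ runs over the roots of the cubic for $j(\tau_2)$, then
$$\prod_y(x-y)=(x+16)^3-j(\tau_2)x=x\big(j(\tau_1)-j(\tau_2)\big).$$
Multiply this over $x\in\mathcal B_1$ and $\tau_2\in\mathcal C_{d_2}$. Then interchange the indices and multiply over $x\in\mathcal A_2$ and $\tau_1\in\mathcal C_{d_1}$. By Lemma 1, the results are
$$\langle\mathcal B_1,\mathcal A_2\rangle\,N(\omega)=2^{12h_1h_2}N(j)^2,\qquad \langle\mathcal B_1,\mathcal A_2\rangle\,N(\omega_2)=N(j).$$
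Hence
$$N(\omega)=2^{12h_1h_2}N(j)N(\omega_2)=2^{12h_1h_2}\sqrt{P(4)P(16)}.$$

Only odd $x$ contribute to $P(4)$, $P(8)$ and $P(16)$. For such $x$, write $m=(D-x^2)/4=2^em_0$ with $e\ge1$ and $m_0$ odd. Since $\varepsilon(2)=1$, Lemma 2(i) gives $\varepsilon(m_0)=-1$, so $\sum_{a\mid m_0}\varepsilon(a)=0$. The definition of $F$ then gives $F(2^km_0)=F(m_0)^{k+1}$ for all $k\ge-1$. Thus $F(m)F(m/4)=F(m/2)^2$, and $P(4)P(16)=P(8)^2$. This completes the proof of the theorem. ∎
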